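\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Ack}{\mathrm{Ack}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\setlist{itemsep=0.2ex}

\title{Tight Online and Offline Bounds for Tournament Heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the competitive ratio of finger-based tournament heaps under key
modifications. Munro, Peng, Wild and Zhang (2019) proved that with $n$ elements
and $k$ fingers it is $\Omega(\max\{\log_k n,\log k\})$, and hence always
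$\Omega(\sqrt{\log n})$. We show that it is $\Theta(\log n)$ for every $k$, so no
online algorithm has an asymptotically better ratio than a static balanced tree.
The lower bound holds for randomized algorithms against an oblivious adversary,
even if the online algorithm has arbitrarily many fingers and the offline
algorithm has one.

We also determine the worst-case amortized cost of an optimal offline algorithm.
It is $\Theta(\log_{k+1}n+\alpha(n))$, where $\alpha$ is the inverse Ackermann
function. This improves the previous bound of $O(\log_k n+2^{\lg^*n})$, and it
answers in the negative the question of whether $O(\log_k n)$ is always
attainable. The reason is that, given enough fingers, serving a sequence offline
is equivalent to computing a set of range products in a free semigroup.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{dynamic-optimality conjecture} of Sleator and Tarjan~\cite{ST85} asserts
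that splay trees are constant-competitive against offline binary search trees
(BSTs). Although it is unresolved, we know that adapting to the input pays off.
A static balanced tree has competitive ratio $\Theta(\log n)$, whereas Tango trees
achieve $O(\log\log n)$~\cite{DHIP07}, and sublogarithmic ratios have recently
been proved for splay trees and for Greedy~\cite{CHH26,GPSW26,Lew26}.

For tournament heaps, Munro, Peng, Wild and Zhang~\cite{MPWZ19} ruled out a
constant ratio. Their lower bound depends on the number of fingers and can be as
small as $\sqrt{\log n}$. This leaves a more basic question open:
\begin{center}\slshape
Given a suitable number of fingers, can an online tournament heap\\
have an asymptotically better competitive ratio than a static balanced tree?
\end{center}
We show that it cannot.

A tournament heap keeps its keys in the leaves of a binary tree, in no particular
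order, and labels every internal node with the smallest key below it. When a key
is decreased to a new minimum, all labels between its leaf and the root change.
The model of~\cite{MPWZ19} abstracts such an update as an \emph{access}, in which
the leaf has to be reached from the root and the tree may be restructured on the way.

\begin{definition}[Tournament trees with $k$ fingers~\cite{MPWZ19}]
\label{def:model}
Initially, $n$ elements occupy the leaves of a full binary tree. An algorithm
controls fingers $F_1,\dots,F_k$ and an auxiliary finger $F_0$, all starting at
the root. At unit cost, and for any $i\in\{1,\dots,k\}$, it may
\begin{enumerate}
\item move $F_i$ along an edge of the tree;
\item set $F_0\gets F_i$, or set $F_i\gets F_0$;
\item exchange the subtree rooted at $F_0$ with the subtree rooted at a child of $F_i$;
\item move the subtree rooted at $F_0$ to a vacant child position of $F_i$;
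\item serve the current request if $F_i$ is on the requested element, which ends the access.
\end{enumerate}
Operations 3 and 4 must result in a tree. Unless stated otherwise, fingers are
\emph{transient}: they return to the root after each access. \emph{Persistent}
fingers keep their positions.
\end{definition}

The main theorem of~\cite{MPWZ19} bounds the competitive ratio in this model from
below by $\Omega(\max\{\log_k n,\log k\})$. This matches the trivial upper bound
only if $k=O(1)$ or $k=n^{\Omega(1)}$. Our first result closes the gap for all $k$
and extends to randomized algorithms.

\begin{theorem}[Tight Online/Offline Separation]
\label{thm:main}
For every $k=k(n)\ge1$, the best competitive ratio of a deterministic or
randomized online algorithm for tournament heaps with $k$ fingers is
$\Theta(\log n)$. With $k$ persistent fingers it is $\Theta(\log(2+n/k))$.
Both lower bounds hold against an oblivious adversary, and even if the offline
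algorithm is restricted to a single transient finger.
\end{theorem}

The second theorem of~\cite{MPWZ19} is an offline algorithm with amortized cost
$O(\log_k n+2^{\lg^*n})$. The authors ask whether $O(\log_k n)$, which would match
their counting bound, is always attainable. Our second result settles this. (We
use the base $k+1$ in order to include $k=1$.)

\begin{theorem}[Optimal Offline Cost]
\label{thm:offline}
For all $n\ge2$, $k\ge1$ and $m\ge4n$, the optimal offline cost with $k$ fingers,
maximized over all sequences of $m$ requests, is
\[
\Theta\bigl(m\,(\log_{k+1}n+\alpha(n))\bigr).
\]
With $k$ persistent fingers it is $\Theta(m\,(1+\log_{k+1}n))$.
\end{theorem}

Thus no number of transient fingers gives constant amortized cost. All constants
hidden in the two theorems are absolute.

The two bounds on the competitive ratio in~\cite{MPWZ19} weaken for opposite
reasons. One counts the rearrangements available to the online algorithm, and
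loses a factor $\log k$. The other uses sequences that are expensive even offline
unless $k$ is large. We avoid both losses by charging the online algorithm only
for \emph{reaching} the requested elements. The elements are partitioned into
groups in two ways, and requests arrive in randomly chosen groups. An expansion
property guarantees that no tree keeps the groups of both partitions compact.
An offline algorithm knows through which of its two groups each element will be
requested, and can prepare all requests in linear time. For this last step we use
an idea of Fredman~\cite{Fre11}: applying the same permutation to many blocks
costs only a constant per element.

For Theorem~\ref{thm:offline}, we regard the time between two requests to an
element as an interval. With enough fingers, the optimal cost of a sequence turns
out to be proportional to the number of concatenations needed to build all these
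intervals from unit intervals (Theorem~\ref{thm:char}). The function $\alpha$ then
enters through classical bounds for range products~\cite{Yao82,AS87,CR91}.

\paragraph{Outline.}
Section~\ref{sec:background} introduces two tools for working with fingers and
reviews related work. Section~\ref{sec:separation} proves Theorem~\ref{thm:main},
and Section~\ref{sec:offline} proves Theorem~\ref{thm:offline}. We end with open
problems in Section~\ref{sec:conclusion}.

\section{Background}
\label{sec:background}

We write $[n]=\{1,\dots,n\}$ and $\lg=\log_2$, and we identify an element with the
node that stores it. An access sequence is denoted $A=a_1,\dots,a_m$. An online
algorithm is \emph{$\rho$-competitive} if $\E[\ALG(A)]\le\rho\cdot\OPT(A)+\beta$
for all $A$, where $\beta$ may depend on $n$ and $k$, and the expectation is over
the algorithm's random choices. As in~\cite{AS87}, let $\Ack(0,j)=2j$, and for
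$i,j\ge1$ let $\Ack(i,0)=1$ and $\Ack(i,j)=\Ack(i-1,\Ack(i,j-1))$. Then
$\alpha(n)=\min\{j\ge1:\Ack(j,j)\ge n\}$.

\subsection{Fingers and Touched Nodes}

Our new lower bounds use only the following property of the model. It does not
require the tree to be full or the elements to be leaves.

\begin{lemma}[Touched nodes]
\label{lem:touched}
Consider $C$ consecutive operations, possibly spanning several accesses, that start
from a tree $T$. Let $Z$ consist of the root and the initial finger positions.
There is a set $U\supseteq Z$ of \emph{touched} nodes with $|U\setminus Z|\le2C$ such that
\begin{enumerate}[label=(\alph*)]
\item every element served lies in $U$;
\item every node of $U$ is connected to $Z$ by a path of $T$ that stays inside $U$;
\item nodes outside $U$ keep their parent and their children.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $U=Z$, and add a node as soon as a finger visits it or one of its
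pointers changes. This gives (a) and (c). Each operation adds at most two nodes,
and each of them is currently adjacent to a finger position, which is in $U$.
Until it is added, a node has the same neighbors as in $T$. So it is also adjacent
to $U$ in $T$, which gives (b).
\end{proof}

\subsection{Registers and Lists}

We describe our algorithms as \emph{register programs}. Each of $r$ registers is
empty or holds a full binary tree, and every element is a leaf of exactly one of
these trees. Initially one register holds the whole tree. We do not distinguish
left and right children. There are four instructions:
\begin{itemize}
\item \emph{move} a tree to an empty register;
\item \emph{split} a tree into the two subtrees of its root, placing a chosen one in an empty register;
\item \emph{join} two trees below a new root;
\item \emph{serve} the requested element, which must be alone in its register.
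\end{itemize}
The \emph{cost} of a serve is the number of nonempty registers. The other
instructions cost $1$, and each of them can be undone by one instruction.

\begin{lemma}[Simulation]
\label{lem:sim}
A program with $r$ registers, $I$ instructions and cost $C$ can be executed
\begin{enumerate}[label=(\alph*)]
\item with $r$ transient fingers in $O(C)$ operations;
\item with $r$ persistent fingers in $O(I)$ operations;
\item with one finger, of either kind, in $O(rI)$ operations.
\end{enumerate}
\end{lemma}

\begin{proof}
The actual tree stays full, and the registers' trees are disjoint subtrees of it.
If $j$ registers are nonempty, their roots and the ancestors of these roots form a
tree with $2j-1$ nodes, the \emph{crown}. Moves and splits do not change the actual tree.

To join the trees with roots $u$ and $v$, assume that $v$ is at least as deep as
$u$, and let $v'$ be the sibling of $v$. If $v'\ne u$, then $v'$ is not an ancestor
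of $u$, because it is at least as deep. Also $u$ is not an ancestor of $v'$,
because it is not an ancestor of $v$. So we may exchange the subtrees at $u$ and
$v'$. Now $u$ and $v$ are siblings, their parent is the root of the joined tree,
and the trees of all registers are intact.

If finger $F_i$ is kept on the root of the tree in register $i$, each instruction
takes $O(1)$ operations. This proves (b). Transient fingers are reset after a
serve, and one traversal of the crown puts them back in $O(j)$ operations. This
proves (a). For (c), the single finger walks through the crown, and $F_0$ marks
$u$ during a join.
\end{proof}

A \emph{list} of \emph{items}, each of which is a tree, is kept in one register as
a stack. Pushing an item is a join and popping it is a split (or a move, at the
bottom of the stack). Items may themselves be lists. Empty lists are never stored
as items. No tests are needed for this, since the whole program is computed in advance.

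\begin{lemma}[List routines]
\label{lem:lists}
The following can be done with $O(1)$ registers, where $N$ is the total number of
items involved.
\begin{enumerate}[label=(\alph*)]
\item In $O(N)$ instructions, we can reverse a list, partition it into two
prescribed sublists, or interleave two lists in a prescribed way. In the same
time we can \emph{bundle} a list, turning prescribed runs of consecutive items
into single items, or \emph{unbundle} it.
\item In $O(N\log L)$ instructions, we can stably sort by labels from $[L]$, $L\ge2$.
\item In $O(L_1L_2)$ instructions, we can \emph{transpose}: if the items have distinct
labels $(i,j)\in[L_1]\times[L_2]$ and are sorted lexicographically by $(i,j)$, we
can sort them by $(j,i)$.
\item In $O(N)$ instructions, we can turn a tree with $N$ leaves into a list of its leaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Each task in (a) takes a constant number of passes that pop items and push them
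elsewhere. Part (b) is binary radix sort, using (a). For (c), bundle by $i$ into at
most $L_1$ rows. Then, for $j=1,\dots,L_2$, scan the list of rows and output the
first item of every row in which that item has second coordinate $j$. For (d), keep
a stack of subtrees, and repeatedly pop one and either output it or push its two parts.
\end{proof}

\subsection{Dynamic Optimality in Binary Search Trees}

The best competitive ratio known for BSTs is $O(\log\log n)$~\cite{DHIP07}.
Chmel et al.~\cite{CHH26} gave the first sublogarithmic ratio for splay trees.
Guo, Pettie, Skora and Wan~\cite{GPSW26} did the same for Greedy, and
Lewenstein~\cite{Lew26} improved their bound to $O(\log\log n)$. Simulations of
several fingers by one were developed for BSTs in~\cite{DILO13,CGKMS18}.
Lemma~\ref{lem:sim}(c) plays the same role here, and is simpler because there is no
key order to preserve.

\subsection{Unordered Binary Trees}

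Fredman~\cite{Fre11,Fre12} studied unordered binary trees that are restructured by
rotations and exchanges of siblings, and proved an $\Omega(\log n)$ bound on the
competitive ratio. His adversary is adaptive. It finds a permutation $\pi$ such
that, from any tree, a block of requests is expensive either in its given order or
in the order $\pi$. Munro et al.~\cite{MPWZ19} extended this to $k$ fingers with
the bound $\Omega(\log_k n)$, and combined it with an $\Omega(\log k)$ bound. To our
knowledge, these were the best bounds for Definition~\ref{def:model}. We keep the
transposition step of Fredman's offline strategy, but our hard sequences and our
analysis of the online algorithm are different.

\subsection{Further Related Work}

Arranging elements by their next request goes back to work on linear
lists~\cite{MR00,Mun00}, and underlies the offline algorithm of~\cite{MPWZ19} as
well as our Lemma~\ref{lem:buckets}. If the tree is complete and fixed and only
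adjacent elements may be swapped, a constant competitive ratio is
achievable~\cite{AMS18}. Kozma and Saranurak~\cite{KS18} relate a different model
of heaps to BSTs, and our results do not apply to it. The bounds for range
products that we use are due to Yao~\cite{Yao82}, Alon and Schieber~\cite{AS87},
and Chazelle and Rosenberg~\cite{CR91}.

\section{Online and Offline Separation}
\label{sec:separation}

We construct a random sequence of at most $n$ requests, called a \emph{phase}.
It has an integer parameter $h\ge1$, and we put $R=8^h$. Throughout this section,
$R^{10}\le n$. We show that a phase always costs $O(n)$ offline, and that it costs
$\Omega(hn)$ in expectation online.

\subsection{The Hard Sequences}

We begin with a standard expansion property of random bipartite multigraphs.
Think of $e\in[R^9]$ as an edge with endpoints $f(e)$ and $g(e)$.

\begin{lemma}[Expanding maps]
\label{lem:expand}
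Let $f,g\colon[R^9]\to[R^8]$ be independent uniformly random maps. With probability
at least $3/4$, every $S\subseteq[R^9]$ with $|S|\le R$ satisfies
$|f(S)|+|g(S)|\ge|S|/2$.
\end{lemma}

\begin{proof}
Fix $S$ of size $s\le R$, and reveal the $2s$ values of $f$ and $g$ on $S$ one by
one. Given the past, each value repeats an earlier value of the same map with
probability at most $s/R^8\le R^{-7}$. If $S$ violates the inequality, more than
$3s/2$ values are repeats. This has probability at most $4^sR^{-21s/2}$. There are
at most $R^{9s}$ sets of size $s$, and $R\ge8$. So the total failure probability is
at most $\sum_{s\ge1}(4R^{-3/2})^s\le\sum_{s\ge1}5^{-s}=1/4$.
\end{proof}

Fix maps $f,g$ with this property. Let $b=R^9$, $K=\lfloor n/b\rfloor$ and
$N=Kb\ge n/2$. We name $N$ of the elements by pairs $(c,e)\in[K]\times[b]$, and never
request the others. For $c\in[K]$ and $i\in[R^8]$, call
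\[
\{(c,e):f(e)=i\}\ \text{ a \emph{left group}}\qquad\text{and}\qquad
\{(c,e):g(e)=i\}\ \text{ a \emph{right group}.}
\]
Groups are indexed by their side and by $(c,i)$, so there are $N/R$ on each side.
Every named element lies in one group of each side. Applying
Lemma~\ref{lem:expand} separately for each $c$ gives:
\begin{equation}
\label{eq:expand}
\text{every set $X$ of at most $R$ named elements meets at least $|X|/2$ groups.}
\end{equation}

\begin{definition}[Phase]
A phase consists of $R$ \emph{rounds}. In every round, every group \emph{fires}
independently with probability $p=1/(4R)$. A named element is \emph{alive} in a
round if neither of its groups has fired in an earlier round of the phase. The
round first requests the alive elements whose left group fires, sorted by
$(c,f(e),e)$. It then requests the remaining alive elements whose right group
fires, sorted by $(c,g(e),e)$.
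\end{definition}

No element is requested twice in a phase. The distribution does not depend on the
online algorithm.

\subsection{Serving a Phase Offline}

The \emph{canonical list} contains the named elements sorted by $(e,c)$, followed
by the unnamed elements.

\begin{lemma}[Phases are easy offline]
\label{lem:easy}
Every outcome of a phase can be served by a program with $O(1)$ registers and
$O(n)$ instructions that starts and ends with the canonical list.
\end{lemma}

\begin{proof}
Partition the canonical list into three lists. The list $\Lambda_f$ receives the
elements requested in the first part of some round, $\Lambda_g$ those requested in
the second part of some round, and the third list all others. We process
$\Lambda_f$ using Lemma~\ref{lem:lists}.
\begin{enumerate}
\item Bundle by $e$, stably sort the at most $b$ bundles by $f(e)$, and unbundle.
The list is now sorted by $(f(e),e,c)$. This takes $O(N+b\log b)$ instructions,
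which is $O(n)$ because $b\log b=O(R^{10})$.
\item Transpose, treating $(f(e),e)$ as one coordinate with $b$ possible values.
The list is now sorted by $(c,f(e),e)$. This takes $O(bK)=O(n)$ instructions.
\item The members of $\Lambda_f$ that share a left group are now consecutive. They
are all requested in the same round, namely the first in which this group fires.
Bundle by left group, stably sort the at most $N/R$ bundles by round, and unbundle.
This takes $O(N+(N/R)\log R)=O(n)$ instructions.
\end{enumerate}
Now $\Lambda_f$ is in request order. Treat $\Lambda_g$ in the same way, with $g$ and
right groups. Interleaving the two lists gives a list $\Lambda$ of all requests in order.

Pop the elements of $\Lambda$ one at a time, serve them, and push them on a new list.
Reversing that list restores $\Lambda$. Finally, undo all instructions that led from
the canonical list to $\Lambda$.
\end{proof}

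\subsection{Serving a Phase Online}

Let $\kappa=1$ if the online algorithm has transient fingers, however many, and let
$\kappa=k+2$ if it has $k$ persistent fingers. Between accesses, the root and the
fingers together occupy at most $\kappa$ nodes.

\begin{lemma}[Phases are hard online]
\label{lem:hard}
Suppose that $\kappa R^{10}\le n$. From any configuration, every online algorithm
has expected cost at least $hn/768$ on a phase.
\end{lemma}

\begin{proof}
Fix a round. Condition on the algorithm's random bits and on all earlier firings.
This determines the set $X$ of alive elements, the tree $T$ at the start of the
round, and the set $Z$ of Lemma~\ref{lem:touched}, with $|Z|\le\kappa$. The firings in
the present round are independent of all of these.

\emph{Cutting the tree.}
For an offset $o\in\{0,h,2h\}$, define the \emph{level} of a node of depth $d$ to be
$(d+o)\bmod3h$. Delete all edges from a parent of level $3h-1$ to a child of level
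$0$, and call the resulting components \emph{pieces}. A piece has at most $3h$
levels, and hence fewer than $R$ nodes. Call a node \emph{central} if its level is
in $[h,2h)$. Every node is central for exactly one offset, so we can choose $o$ such
that at least $|X|/3$ alive elements are central.

Let $X_P$ be the set of central alive elements in a piece $P$. Call $P$ \emph{free}
if it contains no node of $Z$. At most $\kappa$ pieces are not free, so
\begin{equation}
\label{eq:free}
\sum_{P\text{ free}}|X_P|\;\ge\;\frac{|X|}3-\kappa R .
\end{equation}

\emph{The cost of a piece.}
Say that $P$ is \emph{hit} if an element of $X_P$ is requested in this round. Let $U$
be the set of nodes touched during the round. If a free piece $P$ is hit, then by
Lemma~\ref{lem:touched}, $U$ contains a path of $T$ from a central node of $P$ to $Z$.
This path has to leave $P$, so it first reaches level $0$ or level $3h-1$ inside $P$.
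Hence $P$ contains at least $h$ nodes of $U\setminus Z$. Pieces are disjoint, so the
cost of the round is at least $h/2$ times the number of free pieces that are hit.

\emph{The probability of a hit.}
By~\eqref{eq:expand}, $X_P$ meets at least $j=\lceil|X_P|/2\rceil$ groups. If any of
them fires, $P$ is hit. Since $jp\le1$, this has probability at least
\[
jp-\binom j2p^2\;\ge\;\frac{jp}2\;\ge\;\frac{p\,|X_P|}4 .
\]
By~\eqref{eq:free}, the conditional expected cost of the round is therefore at least
$\frac{hp}8\bigl(|X|/3-\kappa R\bigr)$.

Now remove the conditioning. A named element is alive with probability at least
$1-2pR=1/2$, so $\E|X|\ge N/2\ge n/4$. Moreover, $\kappa R\le n/R^9\le n/24$. The
expected cost of the $R$ rounds is thus at least
\[
R\cdot\frac{hp}8\Bigl(\frac n{12}-\frac n{24}\Bigr)\;=\;\frac{hn}{768}.\qedhere
\]
\end{proof}

The proof allows the online algorithm more than we claimed. It may rebuild its
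tree for free before each round, and then be told all requests of that round at once.

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the lower bounds, let $h=\lfloor\frac1{30}\lg(n/\kappa)\rfloor$. Suppose first that
$h\ge1$. Then $\kappa R^{10}\le n$. Let $A$ be the concatenation of $M$ independent
phases. By Lemma~\ref{lem:hard}, every online algorithm has expected cost at least
$Mhn/768$, where the expectation is over both $A$ and the algorithm. Hence some fixed
outcome $A$ satisfies $\E[\ALG(A)]\ge Mhn/768$.

Offline, we build the canonical list in $O(n\log n)$ instructions by
Lemma~\ref{lem:lists}, and then apply Lemma~\ref{lem:easy} to each phase. By
Lemma~\ref{lem:sim}(c), a single finger serves $A$ at cost $O(Mn+n\log n)$. Letting
$M\to\infty$ shows that the competitive ratio is $\Omega(h)=\Omega(\log(2+n/\kappa))$.
This is the claimed bound for both kinds of fingers. If $h<1$, the claimed bound is
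$\Omega(1)$, and it follows by requesting one element over and over.

For the upper bounds, note that every access costs at least $1$. An online
algorithm can rebuild the tree into a balanced one once, and then pay $O(\log n)$
per access. With $k$ persistent fingers, it instead forms $\min\{k,n\}$ balanced
subtrees with at most $\lceil n/k\rceil$ leaves each, and parks a finger at the root
of each. A request is served by the finger of its subtree, which walks back at the
start of the next access. The amortized cost is $O(\log(2+n/k))$.
\end{proof}

\section{Offline Cost and Range Products}
\label{sec:offline}

We first characterize the offline cost when fingers are plentiful, and then reduce
the general case to that one.

\subsection{Spans and Schemes}

An \emph{interval} is a set $[s,t)$ with integers $s<t$, and its length is $t-s$.
A \emph{scheme} is a finite set $\cS$ of intervals in which every $[s,t)\in\cS$ of length
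at least $2$ has a \emph{cut point} $u$, with $s<u<t$ and $[s,u),[u,t)\in\cS$. A scheme
describes a computation of range products in a free semigroup, with one
multiplication for each interval of length at least $2$.

Let $A=a_1,\dots,a_m$, and let $x$ be an element requested at times $t_1<\dots<t_j$,
$j\ge1$. The \emph{spans} of $x$ are the intervals
\[
[0,t_1),\ [t_1,t_2),\ \dots,\ [t_j,m+1).
\]
Counted with multiplicity, $A$ has at most $2m$ spans. Let $\sigma(A)$ be the
smallest size of a scheme that contains all of them. Such a scheme contains all unit
intervals in $[0,m+1)$, so $\sigma(A)>m$.

\begin{theorem}[Offline cost with many fingers]
\label{thm:char}
If all $n$ elements occur in $A$, then the optimal offline cost of $A$ with $k\ge n$
transient fingers is $\Theta(\sigma(A))$.
\end{theorem}

We prove the two directions in Lemmas~\ref{lem:toscheme} and~\ref{lem:fromscheme}.
The worst-case size of schemes is known.

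\begin{theorem}[Range products \cite{Yao82,AS87,CR91}]
\label{thm:range}
Let $N\ge1$.
\begin{enumerate}[label=(\alph*)]
\item Any $O(N)$ intervals with endpoints in $\{0,\dots,N\}$ are contained in a
scheme of size $O(N\alpha(N))$.
\item There are $N$ intervals, not necessarily distinct, with endpoints in
$\{0,\dots,2N\}$, such that every scheme containing them has size $\Omega(N\alpha(N))$.
\end{enumerate}
\end{theorem}

For (a), Alon and Schieber~\cite[Section~2.1]{AS87} show that in any semigroup, after
$O(N)$ multiplications of preprocessing, every range product of $N$ elements can be
obtained with $O(\alpha(N))$ further multiplications. In the free semigroup, every
intermediate result that contributes to a range product is itself a range product,
so these results form a scheme. Part (b) is the lower bound of Chazelle and
Rosenberg~\cite{CR91}. It has a short proof for schemes, which we include in
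Appendix~\ref{app:range}. We also need that schemes can be contracted.

\begin{lemma}[Contraction]
\label{lem:contract}
Let $\varphi$ be an integer map with $\varphi(t+1)-\varphi(t)\in\{0,1\}$ for all $t$. If $\cS$
is a scheme, then so is the set of all nonempty \emph{images}
$[\varphi(s),\varphi(t))$ of intervals $[s,t)\in\cS$.
\end{lemma}

\begin{proof}
For an image of length at least $2$, take a shortest preimage $[s,t)\in\cS$. It has
length at least $2$, and so has a cut point $u$. By minimality, $\varphi(u)$ differs from
both $\varphi(s)$ and $\varphi(t)$. Hence it is a cut point of the image.
\end{proof}

\subsection{From Executions to Schemes}

\begin{lemma}[Executions yield schemes]
\label{lem:toscheme}
Suppose that all $n$ elements occur in $A$. If $A$ is served at cost $C$ with any
number of transient fingers, starting from any binary tree on $2n-1$ nodes, then
$\sigma(A)\le20C$.
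\end{lemma}

\begin{proof}
Let $T_t$ be the tree before access $t$, and $T_{m+1}$ the final tree. For $t\in[m]$, let
$U_t$ be the set of nodes touched in access $t$. By Lemma~\ref{lem:touched}, $U_t$ contains
the root and $a_t$, and is closed under taking parents in $T_t$. Let both $U_0$ and
$U_{m+1}$ be the set of all nodes. Since $n\le m\le C$,
\[
\sum_{t=1}^{m+1}|U_t|\;\le\;m+2C+2n\;\le\;5C .
\]
For $t\in[m+1]$, let $W_t$ consist of the nodes of $U_t$ and their children in $T_t$, and let
$\tau_t(v)=\max\{s<t:v\in U_s\}$. Define
\[
\cS=\bigl\{[\tau_t(v),t):t\in[m+1],\ v\in W_t\bigr\}.
\]
Then $|\cS|\le\sum_t3|U_t|\le15C$. We claim that $\cS$ is a scheme.

Let $[s,t)\in\cS$ have length at least $2$. Among the nodes $v\in W_t$ with $\tau_t(v)=s$,
choose one of least depth in $T_t$. It is not the root, for which $\tau_t=t-1$. Its
parent $v'$ in $T_t$ lies in $U_t$. Put $u=\tau_t(v')$. Then $[u,t)\in\cS$, and $u\ne s$ by the
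choice of $v$.

Suppose that $u<s$. Then $v'$ is untouched in accesses $s,\dots,t-1$, so $v$ is already
its child in $T_s$. But $v\in U_s$ then forces $v'\in U_s$, a contradiction. Hence $s<u<t$.
Since $v$ is untouched in accesses $u,\dots,t-1$, its parent in $T_u$ is $v'\in U_u$. So
$v\in W_u$ and $\tau_u(v)=s$, which gives $[s,u)\in\cS$. This proves the claim.

Finally, let $[s,t)$ be a span of an element $x$. Let $s=u_0<u_1<\dots<u_j=t$ be the
times $u$ from $s$ to $t$ with $x\in U_u$. Each $[u_{i-1},u_i)$ lies in $\cS$, so adding the
intervals $[s,u_i)$, $i\in[j]$, preserves the scheme property. Over all spans, we add at
most one interval for each pair $(x,u)$ with $u\ge1$ and $x\in U_u$. That is at most $5C$
intervals.
\end{proof}

\subsection{From Schemes to Executions}

To serve a \emph{window} of consecutive requests, we keep the elements requested in it
in one list. All other elements are in a second list, the \emph{stash}, which may be
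empty. We call this \emph{standard form}.

\begin{lemma}[Schemes yield executions]
\label{lem:fromscheme}
A window $A$ of $w$ requests to $\nu$ distinct elements can be served at cost
$O(\sigma(A))$, using $\nu$ registers besides the stash. The program starts and ends in
standard form and does not use the stash.
\end{lemma}

\begin{proof}
Take a scheme $\cS$ of size $\sigma(A)$ that contains all spans. Fix one cut point for each
of its intervals of length at least $2$, and call the two resulting intervals its left
and right \emph{part}. An element $x$ \emph{uses} its spans and, recursively, the parts of
every interval that it uses. Discard the intervals that no element uses. The spans of
$x$ are disjoint. Hence an interval used by $x$ is either a span of $x$, or a part of
exactly one interval used by $x$, but not both.

The \emph{constituents} of $J\in\cS$ are the elements that have $J$ as a span and the
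intervals that have $J$ as a part. Define a tree $B(J)$, by induction on decreasing
length, by joining the trees of all constituents of $J$ in some fixed order. Here the
tree of an element is its leaf. By the previous paragraph, the leaves of $B(J)$ are
the elements that use $J$, each occurring once. In particular, $B([t,t+1))$ contains all
$\nu$ elements, for $0\le t\le w$.

The program holds $B([t-1,t))$ when it turns to request $t$. It \emph{unpacks} the
intervals that end at $t$, in order of increasing length, by splitting each $B(J)$ into
the trees of its constituents. Each of these trees is available in time, because an
interval of length at least $2$ is a constituent of its right part, which is shorter
and also ends at $t$.

A constituent of an interval ending at $t$ is one of the following: the element $a_t$,
a longer interval ending at $t$, or an interval with cut point $t$. Conversely, $a_t$ and
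each interval with cut point $t$ is a constituent of exactly one interval ending at $t$.
After unpacking, the registers therefore hold exactly
\[
\text{the leaf $a_t$}\quad\text{and}\quad\text{the trees $B(J)$ for all $J$ with cut point $t$.}
\]
We serve $a_t$. This description of the registers is symmetric under reversing time.
So we can now \emph{pack} the intervals that start at $t$, in order of decreasing length,
by joining the trees of their constituents. This produces $B([t,t+1))$.

At time $0$, we split the given list into single leaves and only pack. At time $w+1$,
we only unpack, and join the resulting leaves into a list.

There are at most $2|\cS|+2w$ pairs of an interval and one of its constituents, and each
pair causes at most one join and one split. Serving $a_t$ costs at most $2$ plus the
number of intervals with cut point $t$, which sums to at most $2w+|\cS|$. Since
$w<|\cS|$, the total cost is $O(|\cS|)$. The trees held at any moment are disjoint, so $\nu$
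registers suffice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
The lower bound is Lemma~\ref{lem:toscheme}. For the upper bound, turn the initial tree
into a list in $O(n)$ instructions and apply Lemma~\ref{lem:fromscheme} with an empty
stash. At most $n$ registers are ever nonempty, so Lemma~\ref{lem:sim}(a) applies.
\end{proof}

\subsection{Bucketing by Next Request}

With fewer registers, we subdivide time until Lemma~\ref{lem:fromscheme} applies. The
factor $\alpha$ is paid only at the bottom of the recursion, which is why it appears
additively.

\begin{lemma}[Buckets]
\label{lem:buckets}
Let $q\ge2$ and $j\ge1$. A window of $w\le q^j$ requests can be served with $q+4$ registers
at cost $O(w\,(j+\alpha(w)))$, starting and ending in standard form with the same stash.
It can also be served in this way with $O(wj)$ instructions.
\end{lemma}

\begin{proof}
Let $j=1$. For the first claim, use Lemma~\ref{lem:fromscheme} and
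Theorem~\ref{thm:range}(a). For the second, put every requested element in a register
of its own.

Let $j\ge2$. Cut the window into $q'\le q$ subwindows of length $q^{j-1}$, of which the last
may be shorter. Keep one list, or \emph{bucket}, for each subwindow, and one for
elements that are not requested again in the window. First distribute the elements
among the buckets according to their first request. Then do the following for each
subwindow in turn.
\begin{enumerate}
\item Its bucket now contains exactly the elements requested in it. Push all other
nonempty buckets on the stash.
\item Serve the subwindow recursively, and pop the buckets off the stash again.
\item Distribute the elements just served among the buckets according to their next request.
\end{enumerate}
At the end, all elements of the window are in the last bucket. We need $q+1$ registers
for the buckets, and one each for the stash, the list being distributed and the element
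in transit. The recursive calls reuse these registers.

Outside the recursive calls we spend $O(w+q'^2)$ instructions, none of them a serve.
This is $O(w)$, because $q'(q'-1)\le q^{j-1}(q'-1)<w$. Each of the $j-1$ upper levels of
the recursion thus adds $O(w)$ in total, which proves both claims.
\end{proof}

\subsection{Putting Things Together}

\begin{proof}[Proof of Theorem~\ref{thm:offline}]
\emph{Upper bounds.}
Let $r=\max\{k,r_0\}$, where the constant $r_0\ge6$ is large enough for
Lemma~\ref{lem:lists}, and let $q=r-4$. Then $\log q=\Theta(\log(k+1))$. Turn the initial
tree into a list, and cut the sequence into windows of $n$ requests, of which the last may
be shorter. For each window, partition the list into standard form, apply
Lemma~\ref{lem:buckets} with $j=\lceil\log_qn\rceil$, and concatenate the two lists again.
The work outside Lemma~\ref{lem:buckets} is $O(n)$ per window, and so $O(m)$ in total.

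This gives a program of cost $O(m(\log_{k+1}n+\alpha(n)))$, and a program with
$O(m(1+\log_{k+1}n))$ instructions. If $k\ge r_0$, apply Lemma~\ref{lem:sim}(a) to the first
and Lemma~\ref{lem:sim}(b) to the second. Otherwise apply Lemma~\ref{lem:sim}(c).

\emph{Lower bounds.}
Some sequence of length $m$ costs at least $m\log_{10k}n$, even with persistent
fingers~\cite[Theorem~3.1]{MPWZ19}. Indeed, there are $10k$ choices for each operation,
and the operations determine which of the $n^m$ sequences is served. Every sequence also
costs at least $m$. It remains to prove a bound of $\Omega(m\alpha(n))$ for transient fingers.

Let $N=n-1$, and take intervals $I_1,\dots,I_N$ from Theorem~\ref{thm:range}(b). Name the
elements $x_1,\dots,x_N$ and $z$. Define a sequence $A$ as follows: for $i=0,\dots,2N$, request
every $x_j$ for which $i$ is an endpoint of $I_j$, and then request $z$. This sequence has
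length $4N+1<4n$, and it contains every element.

Let $\varphi(t)$ be the number of requests to $z$ strictly before time $t$. The span between
the two requests to $x_j$ has image $I_j$ under $\varphi$. By Lemma~\ref{lem:contract}, a scheme
for the spans of $A$ yields a scheme, no larger, that contains all $I_j$. Hence
$\sigma(A)=\Omega(n\alpha(n))$. By Lemma~\ref{lem:toscheme}, serving $A$ costs
$\Omega(n\alpha(n))$ from any tree that the algorithm can reach. Repeat $A$ a total of
$\lfloor m/(4n)\rfloor$ times, and pad the result to length $m$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

For every number of fingers, the competitive ratio of tournament heaps and their
worst-case offline cost are now known up to constant factors. Online, no form of
self-adjustment improves asymptotically on the ratio of a static tree. Offline, the
counting bound $\log_{k+1}n$ is attainable with transient fingers exactly when
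$\log_{k+1}n=\Omega(\alpha(n))$.

Our separation relies on key modifications, as does that of~\cite{MPWZ19}. It does not
cover heaps that support only insert and extract-min, where comparisons can reveal the
order of future requests. We also do not know an analog of Theorem~\ref{thm:char} for a
constant number of fingers. Such a characterization would have to account for the cost
of permuting elements as well as for the cost of carrying them through time.

\appendix

\section{Intervals That Need Large Schemes}
\label{app:range}

We prove Theorem~\ref{thm:range}(b). Both the result and the method, a double induction,
are due to Chazelle and Rosenberg~\cite{CR91}.

An \emph{$(\ell,d)$-instance of order $M$} consists of $2M-1$ consecutive integer positions
and a multiset of $dM$ intervals with endpoints among them, such that:
\begin{itemize}
\item $M$ of the positions, not including the last, are designated \emph{sources};
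\item exactly $d$ of the intervals start at each source;
\item every scheme containing the intervals has size at least $\ell dM$.
\end{itemize}

\begin{lemma}
\label{lem:instances}
For all $\ell,d\ge0$, there is an $(\ell,d)$-instance of order at most $\Ack(\ell+1,2d+2)$.
\end{lemma}

\begin{proof}
If $\ell=0$ or $d=0$, take positions $0,1,2$, sources $0,1$, and $d$ copies each of $[0,2)$ and
$[1,2)$. Otherwise, by induction on $\ell$ and then on $d$, take an $(\ell,d-1)$-instance $X$ of
order $M_X$ and an $(\ell-1,M_X)$-instance $Y$ of order $M_Y$.

\emph{Construction.}
Replace every source of $Y$ by a \emph{block}, which is a copy of $X$ with its positions,
sources and intervals. Keep the other positions of $Y$ as non-sources. There are now
$M=M_XM_Y$ sources and $M_Y(2M_X-1)+M_Y-1=2M-1$ positions, and the last position is not a
source. Let $\varphi$ map every new position to the position of $Y$ that it came from.

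For each source $i$ of $Y$, match the $M_X$ intervals of $Y$ that start at $i$ with the $M_X$
sources in its block. If $[i,j)$ is matched with $x$, add the interval
$[x,\min\varphi^{-1}(j))$. Now $d$ intervals start at every source.

\emph{Size of a scheme.}
Let $\cS$ be a scheme containing all these intervals. We may assume that all its endpoints
are among our positions. The intervals of $\cS$ with both endpoints in a given block form a
scheme for that copy of $X$. Over all blocks, this accounts for at least $\ell(d-1)M$
intervals. Call the remaining intervals of $\cS$ \emph{outer}. By Lemma~\ref{lem:contract},
their images under $\varphi$ form a scheme for $Y$. So there are at least $(\ell-1)M$ distinct
images, and each of them has a shortest preimage in $\cS$.

For each source $x$, let $[x,y)$ be the shortest outer interval that starts at $x$. Since $x$
is not the last position of its block, this interval has length at least $2$. By
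minimality, its cut point $u$ lies in the block of $x$. Then $[u,y)\in\cS$ is shorter and has
the same image, so $[x,y)$ is not a shortest preimage. This gives $M$ further outer
intervals. Altogether,
\[
|\cS|\;\ge\;\ell(d-1)M+(\ell-1)M+M\;=\;\ell dM .
\]

\emph{Order.}
Let $y=\Ack(\ell+1,2d)$, so that $y\ge4$. By induction, $M_X\le y$ and $M_Y\le\Ack(\ell,2y+2)$.
For $\ell\ge1$, the recursion defining $\Ack$ gives $\Ack(\ell,j+1)\ge2\Ack(\ell,j)$. In particular,
$\Ack(\ell,y)\ge2^y\ge3y+2$. Therefore
\[
M\;\le\;y\cdot\Ack(\ell,2y+2)\;\le\;\Ack(\ell,3y+2)\;\le\;\Ack(\ell,\Ack(\ell,y))\;=\;\Ack(\ell+1,2d+2).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
If $\alpha(N)\le4$, take $N$ distinct unit intervals. Otherwise let $\ell=\alpha(N)-2\ge3$.
Lemma~\ref{lem:instances} gives an $(\ell,1)$-instance of order
$M\le\Ack(\ell+1,4)\le\Ack(\ell+1,\ell+1)<N$. Place $\lfloor N/M\rfloor$ copies of it on disjoint
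ranges of $\{0,\dots,2N\}$, and repeat one of the intervals until there are $N$. A scheme for
all of them restricts to disjoint schemes for the copies. Its size is thus at least
$\ell M\lfloor N/M\rfloor\ge\ell N/2$.
\end{proof}

\end{document}
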